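\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Jcal}{\mathcal J}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Zonotopal algebra and Stanley's conjecture for lacunary subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert function of the Dahmen--Micchelli space of a list of vectors is the $h$-vector of the dual matroid. Stanley conjectured that every such $h$-vector counts the monomials in a pure order ideal. For graphical lists, the parking functions of the graph form such an order ideal.

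The first main result constructs a pure order ideal for every list of vectors, and for every matroid, provided that the elements are repeated with lacunary multiplicities. This means that each multiplicity is at least the sum of the later ones. In particular, every matroid and every graph has a subdivision that satisfies Stanley's conjecture.

The second main result is that a subdivision of a matroid satisfies the conjecture as soon as the lengths are lacunary on one representative of each parallel class. The other lengths are arbitrary. For each matroid, the subdivisions that satisfy the conjecture have positive lower density and logarithmic density one. The lower density tends to one as the parallel classes grow.
\end{abstract}

\maketitle

\section{Introduction}

Zonotopal algebra attaches graded spaces of polynomials to a finite list of vectors $X$ \cite{AP,HR}. The oldest is the Dahmen--Micchelli space $\Dcal(X)$, which comes from the theory of box splines. Its Hilbert series is a specialisation of the Tutte polynomial, and Lenz \cite{Lenz} gave it a canonical basis built from flags of subspaces.

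If $X$ comes from a graph $G$, there is also a monomial model. The $G$-parking functions form an order ideal with the same Hilbert series as $\Dcal(X)$, and all maximal elements of this order ideal have the same degree \cite{Merino,PS}. A conjecture of Stanley from 1977 \cite{Stanley} predicts that such an order ideal exists for every matroid. In other words, the $h$-vector of a matroid should be a pure $O$-sequence.

Besides cographic matroids, the conjecture is known for lattice path matroids \cite{Schweig}, cotransversal matroids \cite{Oh13}, positroids \cite{HLO}, paving matroids \cite{MNRV}, internally perfect matroids \cite{Dall}, and truncations \cite{CKV}. It also holds in rank at most four \cite{HSZ,KS}, in corank two \cite{DKK}, and if the last entry of the $h$-vector is at most five \cite{CKV}. For graphic matroids it is open. The most recent approaches use cycle systems \cite{CDMPY} and fibre systems \cite{Oh26}. Between them they cover planar graphs, coned, biconed and triconed graphs, and the Wagner and Petersen graphs.

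All of these results restrict the structure of the matroid. In this paper the structure is arbitrary, and the restriction is placed on the multiplicities with which the vectors of $X$ are repeated. In the dual matroid, these multiplicities are the lengths of the paths that replace the elements in a subdivision.

The first main result (Theorem~\ref{thm:first}) gives an explicit pure order ideal whenever the multiplicities are lacunary. For example, if the edges of any graph are replaced by paths of lengths $1,2,4,8,\ldots$, then the cycle matroid of the new graph satisfies Stanley's conjecture. To our knowledge, no previously known class of matroids satisfying the conjecture contains a subdivision of every matroid, or even of every graph.

The second main result (Theorem~\ref{thm:second}) weakens the hypothesis: only one length in each parallel class is constrained. We use the two theorems to estimate the proportion of subdivisions of a given matroid that satisfy the conjecture (Theorem~\ref{thm:density}).

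We do not settle Stanley's conjecture. The construction can fail when the multiplicities are of comparable size (Example~\ref{ex:fail}).

\subsection{Notation}
We write $\N=\{0,1,2,\ldots\}$ and $[a,b)=\{a,a+1,\ldots,b-1\}$. A monomial in $d$ variables is identified with its exponent vector $u\in\N^d$, and its \emph{degree} is $|u|=u_1+\dots+u_d$. The set $\N^0$ has one element, of degree zero. The first unit vector is $\mathbf e_1$, and $\pr:\N^d\to\N^{d-1}$ forgets the first coordinate.

Throughout, $E$ is a finite set and $m=(m_i)_{i\in E}$ is a vector of positive integers. For $A\subseteq E$, we put $m(A)=\sum_{i\in A}m_i$.

\begin{Definition}
Let $E$ be linearly ordered. The vector $m$ is \emph{lacunary} if
\begin{equation}\label{eq:lac}
m_i\ \ge\ \sum_{j>i}m_j\qquad\text{for all } i\in E.
\end{equation}
If no order is given, we call $m$ lacunary if \eqref{eq:lac} holds for some order.
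\end{Definition}

\subsection{Matroids}
We follow the terminology of \cite{Oxley}. A flat $G$ \emph{covers} a flat $F$ if $F\subseteq G$ and $\rk(G)=\rk(F)+1$. The $h$-vector of a matroid $M$ is the sequence of coefficients of
\[
h_M(q)=q^{\rk(M)}\,T_M(1/q,1),
\]
where $T_M$ is the Tutte polynomial.

Let $M$ be a matroid on $E$ and let $N=M^*$ be its dual. The matroid $N^m$ is obtained from $N$ by replacing each element $i$ by $m_i$ parallel copies, where copies of loops are loops. The \emph{subdivision} of $M$ with \emph{lengths} $m$ is
\[
M_m=(N^m)^*.
\]
If $M$ is the cycle matroid of a graph, then $M_m$ is the cycle matroid of the graph in which each edge $i$ has been replaced by a path with $m_i$ edges.

The following example will accompany the construction.

\begin{Example}\label{ex:run}
Let $N$ be the matroid on $\{1,\ldots,5\}$ given by the columns of
\[
X=\begin{pmatrix}1&0&0&1&1\\0&0&1&1&2\\0&1&0&0&0\end{pmatrix}.
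\]
The elements $1,3,4,5$ form a line and $2$ is a coloop. The vector $m=(8,4,2,1,1)$ is lacunary, and $N^m$ has $148$ bases.
\end{Example}

\subsection{Order ideals}
We order $\N^d$ componentwise. A finite set $P\subseteq\N^d$ is an \emph{order ideal} if $u\le v\in P$ implies $u\in P$. It is \emph{pure} if all its maximal elements have the same degree. A \emph{box} is a non-empty product of finite intervals, and its largest element is its \emph{top}.

For any finite set $P\subseteq\N^d$, we put $\Hilb(P,q)=\sum_{u\in P}q^{|u|}$. A matroid $M$ \emph{satisfies Stanley's conjecture} if $h_M(q)=\Hilb(P,q)$ for some pure order ideal $P$.

\subsection{Central zonotopal algebra}
Let $X$ be a list of $n$ vectors that spans $\R^k$, and let $N$ be its matroid. Regard the vectors as linear forms. The ideal $\Jcal(X)$ is generated by their products over the cocircuits of $N$. The space $\Dcal(X)$ consists of the polynomials that are annihilated by the corresponding differential operators. One has
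\begin{equation}\label{eq:DM}
\Hilb(\Dcal(X),q)=q^{n-k}\,T_N(1,1/q)=h_{N^*}(q),
\end{equation}
see for example \cite[Section~1.4]{Lenz}. We write $X^m$ for the list in which the $i$th vector of $X$ is repeated $m_i$ times.

\subsection{Organisation of the article}
Section~\ref{sec:prelim} records a formula and a recursion for $h_{M_m}$. In Section~\ref{sec:constr} we stack boxes to obtain a set of monomials with this Hilbert series. In Section~\ref{sec:main} we show that this set is a pure order ideal if $m$ is lacunary. Section~\ref{sec:parallel} adds parallel elements of arbitrary length, and Section~\ref{sec:density} studies the set of lengths for which the conjecture holds. Section~\ref{sec:compare} compares the construction with earlier ones.

\section{Preliminaries}\label{sec:prelim}

Let $N$ be a matroid of rank $k$ on $E$, let $M=N^*$, and let $F_0$ be the set of loops of $N$. Closures and flats always refer to $N$. We abbreviate $x_i=q^{m_i}$. For a flat $F$ and a set $A\subseteq E\setminus F$, we define
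\begin{equation}\label{eq:K}
K(F,A)=\sum_{\substack{Y\subseteq A\\ \cl(F\cup Y)=E}}\ \prod_{i\in Y}(1-x_i)\prod_{i\in A\setminus Y}x_i .
\end{equation}
Thus $K(E,\emptyset)=1$, and $K(F,\emptyset)=0$ for $F\ne E$. The following two lemmas are standard.

\begin{Lemma}\label{lem:K}
We have
\[
(1-q)^k\,h_{M_m}(q)=\sum_{I\text{ independent in }M}\ \prod_{i\in I}x_i\prod_{i\in E\setminus I}(1-x_i)=K(F_0,E\setminus F_0).
\]
\end{Lemma}

\begin{proof}
By duality, $h_{M_m}(q)=q^{m(E)-k}\,T_{N^m}(1,1/q)$. The subset expansion of the Tutte polynomial gives
\[
(1-q)^k\,h_{M_m}(q)=\sum_{Z\text{ spanning in }N^m}(1-q)^{|Z|}q^{m(E)-|Z|}.
\]
Group the sets $Z$ according to the set $Y\subseteq E$ of elements that have a copy in $Z$. The set $Z$ spans $N^m$ if and only if $Y$ spans $N$, that is, if and only if $I=E\setminus Y$ is independent in $M$. Each $i\in Y$ contributes the factor $1-x_i$, and each $i\notin Y$ contributes $x_i$. This proves the first equality.

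Loops have no influence on whether $Y$ spans. Each of them therefore contributes $(1-x_i)+x_i=1$, which gives the second equality.
\end{proof}

\begin{Lemma}\label{lem:rec}
Let $F$ be a flat and let $e\in A\subseteq E\setminus F$. Put $F'=\cl(F\cup e)$ and $s=m(A\cap F')$. Then
\[
K(F,A)=(1-q^s)\,K(F',A\setminus F')+q^s\,K(F,A\setminus F').
\]
\end{Lemma}

\begin{proof}
The sets $Y$ in \eqref{eq:K} that avoid $F'$ give the second summand. If $Y$ meets $F'$, then $\cl(F\cup Y)=\cl(F'\cup(Y\setminus F'))$. Summing over the non-empty choices of $Y\cap F'$ produces the factor $1-q^s$.
\end{proof}

\section{Construction of the sets of monomials}\label{sec:constr}

From now on, $E$ is linearly ordered. In this section $m$ is still arbitrary.

\begin{Definition}\label{def:P}
Let $F$ be a flat of $N$, let $d=k-\rk(F)$, and let $A\subseteq E\setminus F$. We define $P(F,A)\subseteq\N^d$ by recursion on $|A|$. Put $P(E,\emptyset)=\N^0$, and $P(F,\emptyset)=\emptyset$ for $F\neq E$. If $A\ne\emptyset$, let
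\begin{equation}\label{eq:data}
e=\min A,\qquad F'=\cl(F\cup e),\qquad s=m(A\cap F'),
\end{equation}
and put
\begin{equation}\label{eq:P}
P(F,A)=\Bigl([0,s)\times P(F',A\setminus F')\Bigr)\ \sqcup\ \Bigl(s\,\mathbf e_1+P(F,A\setminus F')\Bigr).
\end{equation}
We call the two parts the \emph{bottom layer} and the \emph{upper part} of $P(F,A)$. Finally, we define
\[
P(N,m)=P(F_0,E\setminus F_0)\subseteq\N^k .
\]
\end{Definition}

\begin{Proposition}\label{prop:boxes}
The set $P(F,A)$ is a disjoint union of boxes whose tops all have degree $m(A)-d$. The number of these boxes does not depend on $m$. Furthermore,
\[
(1-q)^d\,\Hilb(P(F,A),q)=K(F,A).
\]
\end{Proposition}

\begin{proof}
We use induction on $|A|$. The case $A=\emptyset$ is clear. Otherwise, each box of $P(F',A\setminus F')$ gives a box of the bottom layer, whose top has degree
\[
(s-1)+(m(A)-s)-(d-1)=m(A)-d.
\]
Each box of $P(F,A\setminus F')$ gives a box of the upper part, whose top has degree $s+(m(A)-s)-d=m(A)-d$. This count of boxes does not involve $m$. By \eqref{eq:P} and Lemma~\ref{lem:rec}, the two sides of the last formula satisfy the same recursion.
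\end{proof}

For $d\ge1$, Proposition~\ref{prop:boxes} gives the bound
\begin{equation}\label{eq:bound}
u_1<m(A)\qquad\text{for all } u\in P(F,A).
\end{equation}

\begin{Example}
We continue Example~\ref{ex:run}. Contracting the element $1$ leaves the parallel classes $\{2\}$ and $\{3,4,5\}$, both of weight $4$. Deleting $1$ and contracting $2$ leaves three classes, of weights $2$, $1$, and $1$. Hence $P(N,m)$ is the union of the boxes
\[
[0,8)\times[0,4)\times[0,4),\quad [8,12)\times[0,2)\times[0,2),\quad [8,12)\times[2,3)\times[0,1).
\]
This is the order ideal with the maximal elements $(7,3,3)$, $(11,1,1)$, and $(11,2,0)$. It has $128+16+4=148$ elements.
\end{Example}

\begin{Example}\label{ex:fail}
For the same matroid and $m=(1,1,1,1,1)$, we obtain
\[
P(N,m)=\{(0,0,0),\,(0,0,1),\,(0,0,2),\,(1,0,0),\,(1,0,1),\,(1,1,0)\}.
\]
This is not an order ideal, because $(0,1,0)$ is missing.
\end{Example}

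\section{A pure order ideal for lacunary multiplicities}\label{sec:main}

\begin{Theorem}\label{thm:first}
Let $N$ be any matroid on the ordered set $E$, let $M=N^*$, and let $m$ be lacunary. Then $P(N,m)$ is a pure order ideal and
\[
\Hilb(P(N,m),q)=h_{M_m}(q).
\]
In particular, the subdivision $M_m$ satisfies Stanley's conjecture. If $N$ is the matroid of a list of vectors $X$, then $P(N,m)$ has the same Hilbert series as $\Dcal(X^m)$.
\end{Theorem}

\begin{Corollary}
Let $M$ be a matroid on $n$ elements, for example the cycle matroid of a graph with $n$ edges. Assign the lengths $1,2,4,\ldots,2^{n-1}$ to its elements in any way. The resulting subdivision satisfies Stanley's conjecture.
\end{Corollary}

The difficulty is that consecutive layers of $P(N,m)$ come from contractions by different elements, and these contractions need not resemble each other. We overcome it by comparing the first contraction with \emph{all} the others simultaneously. The following three lemmas assume that $m$ is lacunary. The third is needed only in Section~\ref{sec:parallel}.

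\begin{Lemma}[Projection]\label{lem:proj}
Let $F$ be a flat, let $A\subseteq E\setminus F$, and let $G$ be any flat that covers $F$. Then
\[
\pr P(F,A)\subseteq P(G,A\setminus G).
\]
\end{Lemma}

\begin{proof}
We use induction on $|A|$, for all $F$ and $G$ at once. If $A=\emptyset$, then $P(F,A)$ is empty, because $F\ne E$. Now let $A\ne\emptyset$, and let $e$ and $F'$ be as in \eqref{eq:data}.

The bottom layer projects to $P(F',A\setminus F')$. The upper part projects into the same set, by the induction hypothesis for the set $A\setminus F'$ and the flat $F'$ covering $F$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
P(F',A\setminus F')\subseteq P(G,A\setminus G).
\end{equation}

If $e\in G$, then $G=F'$ and there is nothing to prove. Suppose that $e\notin G$, and put $G'=\cl(G\cup e)$. This flat covers both $G$ and $F'$. Since $e=\min(A\setminus G)$, the bottom layer of $P(G,A\setminus G)$ contains
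\begin{equation}\label{eq:cyl}
[0,m_e)\times P(G',A\setminus G').
\end{equation}
Let $u\in P(F',A\setminus F')$. All elements of $A\setminus F'$ are larger than $e$, so \eqref{eq:bound} and \eqref{eq:lac} give
\[
u_1<m(A\setminus F')\le m_e.
\]
The induction hypothesis for the set $A\setminus F'$ and the flat $G'$ covering $F'$ gives $\pr(u)\in P(G',A\setminus G')$. Hence $u$ lies in \eqref{eq:cyl}. This proves \eqref{eq:goal}.
\end{proof}

\begin{Lemma}[Divisibility]\label{lem:ideal}
Every set $P(F,A)$ is an order ideal.
\end{Lemma}

\begin{proof}
We use induction on $|A|$, the case $A=\emptyset$ being clear. Let $u\le v\in P(F,A)$, and let $F'$ and $s$ be as in \eqref{eq:data}.

If $u_1\ge s$, then $v$ lies in the upper part. So does $u$, because $P(F,A\setminus F')$ is an order ideal.

Suppose that $u_1<s$. By Lemma~\ref{lem:proj}, $\pr(v)$ lies in the order ideal $P(F',A\setminus F')$. Hence $\pr(u)$ does too, and $u$ lies in the bottom layer.
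\end{proof}

\begin{Lemma}[Deletion]\label{lem:del}
If $B\subseteq A\subseteq E\setminus F$, then $P(F,B)\subseteq P(F,A)$.
\end{Lemma}

\begin{proof}
We use induction on $|A|$. We may assume that $A\ne\emptyset$. Let $e$, $F'$, and $s$ be as in \eqref{eq:data}. The induction hypothesis gives
\begin{equation}\label{eq:ind}
P(F',B\setminus F')\subseteq P(F',A\setminus F')\quad\text{and}\quad P(F,B\setminus F')\subseteq P(F,A\setminus F').
\end{equation}

Suppose that $e\notin B$, and let $u\in P(F,B)$. By \eqref{eq:bound} and \eqref{eq:lac}, we have $u_1<m(B)\le m_e\le s$. By Lemma~\ref{lem:proj} and \eqref{eq:ind}, we have $\pr(u)\in P(F',A\setminus F')$. Hence $u$ lies in the bottom layer of $P(F,A)$.

Now suppose that $e\in B$, and put $t=m(B\cap F')\le s$. By \eqref{eq:ind}, the bottom layer of $P(F,B)$ is contained in that of $P(F,A)$. An element of the upper part of $P(F,B)$ has the form $t\,\mathbf e_1+u$ with $u\in P(F,B\setminus F')$. By \eqref{eq:ind}, the vector $s\,\mathbf e_1+u$ lies in $P(F,A)$. By Lemma~\ref{lem:ideal}, so does $t\,\mathbf e_1+u$.
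\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By Lemma~\ref{lem:ideal}, $P(N,m)$ is an order ideal. Each of its maximal elements is the top of one of the boxes in Proposition~\ref{prop:boxes}, so it has degree $m(E\setminus F_0)-k$. The statements on Hilbert series follow from Proposition~\ref{prop:boxes}, Lemma~\ref{lem:K}, and \eqref{eq:DM}.
\end{proof}

\section{Parallel elements of arbitrary length}\label{sec:parallel}

Let $M$ be a matroid on $E$. A \emph{set of representatives} is a subset of $E$ that contains no loop of $M$ and exactly one element of each parallel class of $M$.

\begin{Theorem}\label{thm:second}
Let $M$ be any matroid. Suppose that the restriction of $m$ to some set of representatives is lacunary. Then $M_m$ satisfies Stanley's conjecture, whatever the remaining lengths are.
\end{Theorem}

Let $R$ be such a set of representatives, ordered so that \eqref{eq:lac} holds on $R$. Put $L=E\setminus R$. For a non-loop $a\in L$, let $\pi(a)\in R$ be the element parallel to $a$.

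In this section, we apply the earlier definitions to the matroid $N=(M|R)^*$ on the ground set $R$. Let $k$ be its rank, so that $M$ has corank $k+|L|$. Its set of loops $F_0$ is the set of coloops of $M|R$.

\begin{Definition}
For a set $S\subseteq L$ that is independent in $M$, let
\[
A_S=R\setminus(F_0\cup\pi(S))
\]
and
\[
Q_S=P(F_0,A_S)\times\prod_{a\in S}[m_a,\,m_a+m_{\pi(a)})\times\prod_{a\in L\setminus S}[0,m_a)\ \subseteq\ \N^k\times\N^L .
\]
We define $Q$ as the union of the sets $Q_S$.
\end{Definition}

The union is disjoint, since $(u,w)\in Q_S$ implies $S=\{a\in L:w_a\ge m_a\}$.

\begin{Example}
Let $M$ be a single parallel class and let $R=\{e\}$. Then $k=0$. The set $Q$ consists of the box $\prod_{a\in L}[0,m_a)$ together with a prolongation of length $m_e$ in each coordinate direction.
\end{Example}

\begin{Lemma}[Counting]\label{lem:count}
$\Hilb(Q,q)=h_{M_m}(q)$.
\end{Lemma}

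\begin{proof}
Let $S\subseteq L$ and $J\subseteq R$. The set $S\cup J$ is independent in $M$ if and only if
\begin{itemize}
\item $S$ is independent,
\item $J\cap\pi(S)=\emptyset$, and
\item $J\cup\pi(S)$ is independent.
\end{itemize}
The last condition says that $Y=R\setminus(J\cup\pi(S))$ spans $N$. Note also that $\pi$ is injective on every independent set $S$.

Now consider the sum over independent sets in Lemma~\ref{lem:K} for $M$, and collect the terms with $I\cap L=S$. As in the proof of that lemma, each element of $F_0\setminus\pi(S)$ contributes the factor $1$. The collected terms therefore add up to
\[
K(F_0,A_S)\prod_{a\in S}x_a(1-x_{\pi(a)})\prod_{a\in L\setminus S}(1-x_a).
\]
By Proposition~\ref{prop:boxes}, this is $(1-q)^{k+|L|}\Hilb(Q_S,q)$. Summing over $S$ proves the claim.
\end{proof}

\begin{Lemma}[Purity]\label{lem:pure}
$Q$ is a pure order ideal.
\end{Lemma}

\begin{proof}
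Let $(u',w')\le(u,w)\in Q_S$, and put $S'=\{a:w'_a\ge m_a\}$. Then $S'\subseteq S$, so $S'$ is independent and $A_S\subseteq A_{S'}$. Lemmas~\ref{lem:ideal} and~\ref{lem:del} give
\[
u'\in P(F_0,A_S)\subseteq P(F_0,A_{S'}).
\]
Hence $(u',w')\in Q_{S'}$, and $Q$ is an order ideal.

Let $C$ be the set of coloops of $M$. These are the elements of $F_0$ that are not in the image of $\pi$. We show that every $(u,w)\in Q_S$ lies below an element of $Q$ of degree $m(E\setminus C)-k-|L|$. This implies purity.

For each $e\in F_0\setminus(C\cup\pi(S))$, add to $S$ one element of $\pi^{-1}(e)$. Call the resulting set $S^+$. It is independent, because the elements of $F_0$ are coloops of $M|R$. Furthermore, $A_{S^+}=A_S$, and $R\setminus C$ is the disjoint union of $A_S$ and $\pi(S^+)$.

By Proposition~\ref{prop:boxes}, there is a vector $v\ge u$ in $P(F_0,A_S)$ of degree $m(A_S)-k$. Put $w^+_a=m_a+m_{\pi(a)}-1$ for $a\in S^+$, and $w^+_a=m_a-1$ for the other $a\in L$. Then $(u,w)\le(v,w^+)\in Q_{S^+}$, and
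\[
|v|+|w^+|=m(A_S)-k+m(\pi(S^+))+m(L)-|L|=m(E\setminus C)-k-|L|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Combine Lemma~\ref{lem:count} and Lemma~\ref{lem:pure}.
\end{proof}

\section{The set of good lengths}\label{sec:density}

For a matroid $M$, let $\Sigma(M)$ be the set of vectors $m$ for which $M_m$ satisfies Stanley's conjecture.

We measure this set by choosing the lengths independently from $\{1,\ldots,\ell\}$ and letting $\ell$ tend to infinity. If the lengths are uniformly distributed, the lower limit of the probability that $m\in\Sigma(M)$ is the \emph{lower density}. If each length takes the value $t$ with probability proportional to $1/t$, the limit is the \emph{logarithmic density}.

\begin{Theorem}\label{thm:density}
Let $M$ be a matroid with $n$ parallel classes, each of which has at least $\lambda$ elements.
\begin{enumerate}
\item[(i)] The logarithmic density of $\Sigma(M)$ is one.
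\item[(ii)] The lower density of $\Sigma(M)$ is at least
\[
\prod_{i=1}^n\bigl(1-(1-3^{-i})^\lambda\bigr).
\]
This number is positive, and for fixed $n$ it tends to one as $\lambda\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Fix a set of representatives $R$, and put $H_\ell=\sum_{t=1}^\ell 1/t$. For every $t\ge1$, we have $\sum_{s=t}^{2t-1}1/s\le1$. So for distinct $i,j\in R$, the event $m_i\le m_j<2m_i$ has probability at most $1/H_\ell$.

With probability at least $1-n(n-1)/H_\ell$, any two lengths on $R$ therefore differ by a factor of at least two. Such lengths are lacunary when listed in decreasing order, and Theorem~\ref{thm:second} applies.

(ii) Number the parallel classes from $1$ to $n$. Suppose that for each $i$, the $i$th class contains an element whose length lies in the real interval $(2\cdot3^{-i}\ell,\ 3^{1-i}\ell\,]$. These elements form a set of representatives. Their lengths are lacunary, because
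\[
\sum_{j>i}3^{1-j}\ell<\tfrac32\cdot3^{-i}\ell .
\]
So Theorem~\ref{thm:second} applies again. The probability that a given length lies in the $i$th interval tends to $3^{-i}$. Since the lengths are independent, the bound follows.
\end{proof}

For a fixed matroid, the remaining lengths can in principle be handled by a finite computation.

\begin{Proposition}
There is an algorithm that takes a matroid $M$ and decides whether all subdivisions of $M$ satisfy Stanley's conjecture.
\end{Proposition}

\begin{proof}
Coloops do not affect $h_{M_m}$, so we may assume that $M$ has none. Let $k$ be the corank of $M$. By Proposition~\ref{prop:boxes} and Lemma~\ref{lem:K}, the polynomial $h_{M_m}$ has degree $m(E)-k$, and its leading coefficient $\mu$ does not depend on $m$. Its linear coefficient is at most $k$.

Hence any pure order ideal with this Hilbert series can be placed in $\N^k$, and it has exactly $\mu$ maximal elements. By inclusion-exclusion, $m\in\Sigma(M)$ if and only if there are $v^1,\ldots,v^\mu\in\N^k$ of degree $m(E)-k$ such that
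\[
\sum_{\emptyset\ne J\subseteq\{1,\ldots,\mu\}}(-1)^{|J|-1}\prod_{i=1}^k\Bigl(1-q^{1+\min_{j\in J}v^j_i}\Bigr)=K(\emptyset,E),
\]
where $K$ is taken with respect to $M^*$.

Expand both sides and move the negative terms across. The equation then says that two lists of exponents agree up to a permutation. The lengths of these lists depend only on $M$, and the exponents are piecewise linear in $m,v^1,\ldots,v^\mu$, with integer coefficients.

So the statement that every $m$ lies in $\Sigma(M)$ is a first-order sentence about $(\N,+,\le)$, and this sentence can be computed from $M$. Such sentences are decidable by Presburger's theorem \cite{Presburger}.
\end{proof}

\section{Comparison with previously known constructions}\label{sec:compare}

\begin{Remark}
Several ingredients of the construction have appeared before. Constantinescu and Varbaro \cite{CV} and Constantinescu, Kahle, and Varbaro \cite{CKV} treat the sizes of the parallel classes of the dual matroid as weights, and they use deletion and contraction of whole classes. The expression of the $h$-vector as a sum of rank functions of boxes goes back to Chari \cite{Chari}. Placing one minor at the bottom and shifting the other along a coordinate is the mechanism behind \cite{Merino,CDMPY}.

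In those two papers, the coordinate is dictated by a vertex of a graph or by a cycle system. Matroids with cycle systems are regular \cite{DHMOX}, so that rule is not available in general. Definition~\ref{def:P} always uses the first remaining coordinate. The new ingredient is Lemma~\ref{lem:proj}, which shows that the layers are then nested for every matroid.
\end{Remark}

\begin{Remark}
The decomposition of $Q$ into pieces indexed by independent sets is modelled on the approach of Klee and Samper \cite{KS}. It is also related to the fibres of \cite{Oh26}. In those approaches, compatibility of the pieces is a condition that has to be checked for each class of matroids. Here it follows from Lemma~\ref{lem:del}.
\end{Remark}

\begin{Remark}
The monomials outside $P(N,m)$ generate an ideal in $k$ variables. One cannot expect this ideal, or any other monomial ideal in $k$ variables, to have the Betti numbers of the Stanley--Reisner ideal of $M_m$.

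To see this, let $N$ be a projective plane of order $p\ge3$. The Stanley--Reisner ideal has one minimal generator for each of the $p^2+p+1$ lines. Its quotient is level of codimension three \cite{Stanley}, so its last Betti number is $T_N(1,0)=p^3$. A monomial ideal in three variables with $g\ge3$ generators has at most $2g-5$ minimal second syzygies \cite[Chapter~3]{MS}. But $p^3>2(p^2+p+1)-5$.
\end{Remark}

By Theorem~\ref{thm:first}, a counterexample to Stanley's conjecture would have to depend on the relative sizes of its series classes, and not only on its cosimplification. Projective planes with multiplicities of comparable size are a natural test case, and our methods do not decide it.

\begin{Question}
Let $N$ be a projective plane of large order, and suppose that any two multiplicities differ by a factor of at most two. Does the dual of $N^m$ satisfy Stanley's conjecture?
\end{Question}

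\end{document}
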